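\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\T}{\mathcal{T}}
\allowdisplaybreaks

\title{\bfseries Asymptotically Half of the Maximin Share\\ under Submodular Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of indivisible goods among $n$ agents with monotone submodular valuations, and ask what fraction of her maximin share every agent can be guaranteed. The best known fraction has been $10/27$, even for large $n$. We prove that for every $\varepsilon>0$ there is an $n_0$ such that every instance with at least $n_0$ agents has an allocation that gives each agent at least $\frac12-\varepsilon$ of her maximin share. The threshold $n_0$ depends only on $\varepsilon$, and no assumption is made on the number of goods or on their individual values. The result is existential. Its proof combines hypergraph matching with local search on smoothed log welfare, which we analyze by counting the agents that a local maximum leaves behind.
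\end{abstract}

\section{Introduction}
The fair division of indivisible goods is a basic problem in economics and computer science. It arises in course allocation, in the settlement of estates, and in the distribution of donations. Indivisibility rules out classical guarantees such as proportionality. The standard substitute is the maximin share of Budish \cite{Bud11}, and a central question is how much of this share can be promised to all agents at once.

As an illustration, consider an agency that distributes donated equipment among the schools of a large district. The schools have different needs. Their preferences also show diminishing returns: a microscope adds less to a school that already has several. The agency wants a guarantee for every school, and not only for a typical one. We study this setting of many agents with diminishing returns.

\paragraph{Agents' Valuations.} Each agent has a monotone submodular valuation: the marginal value of a good is nonnegative and does not increase as her bundle grows. This class contains additive, budget-additive, coverage, and weighted matroid rank functions. It is contained in the class of XOS valuations (maxima of additive functions), which in turn are subadditive.

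\paragraph{Maximin Share.} The maximin share (MMS) of an agent is the largest value she can secure by splitting the goods into $n$ bundles and taking the worst one. An allocation is $\rho$-MMS if it gives each agent at least $\rho$ times her share. Already for additive valuations, $\rho=1$ can be impossible \cite{KPW18}.

For submodular valuations, Barman and Krishnamurthy \cite{BK20} obtained $\rho\approx0.21$, Ghodsi et al.~\cite{GHS22} obtained $1/3$, and Ben Uziahu and Feige \cite{BUF23} obtained $10/27\approx0.37$. To our knowledge, the last bound is the best available one, also when $n$ is large. A guarantee of one half has been reached in special cases. These include separable piecewise-linear concave valuations \cite{CKKM24}, and instances with at most four agents or with two types of agents \cite{CCMS25}.

\subsection{Our Results and Techniques}
We show that every instance with submodular valuations has a $\left(\frac12-o(1)\right)$-MMS allocation, where the $o(1)$ term vanishes as the number of agents grows (Theorem~\ref{theorem:main}). The guarantee holds for all the agents. The theorem requires a very large number of agents, so it does not improve the known bound for small $n$. We also claim neither a polynomial-time algorithm nor that one half is optimal.

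Our starting point is the work of Barman, Krishna, Narahari, and Sadhukhan \cite{BKNS22} on Nash social welfare in coverage problems. They take a local maximum of a smoothed log welfare and average the local moves suggested by a benchmark solution. From this they obtain a Markov-like bound on the \emph{number} of agents who fall far below the benchmark. We bring this method to maximin shares with one modification: the logarithm is applied to an agent's surplus over a target value. The fraction of agents who miss the target is then proportional to the smoothing constant, and so it can be made as small as we wish (Lemma~\ref{lemma:count}). A second local search serves these few agents from a reserve of goods.

Two obstacles remain. First, the counting argument needs goods whose values are much smaller than the smoothing constant. We allocate the other goods through a hypergraph matching. For this, each agent assembles her set from many different bundles of her maximin partition, so that no two goods are often requested together. Second, goods have to be saved for the reserve. We show that, under any prices, an agent can come close to half of her share while spending a fixed fraction less than the average price of her bundles (Lemma~\ref{lemma:plan}). Duality turns this saving into spare capacity on every good.

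These arguments apply when many agents remain after the very valuable goods have been handed out. If only a few remain, we exploit the freedom to choose \emph{which} agents remain, and finish with a weighted local search (Lemma~\ref{lemma:few}).

\subsection{Additional Related Work}
For additive valuations, Huang and Zhou \cite{HZ25} obtain the ratio $7/9$. For submodular valuations no ratio above $2/3$ holds in general \cite{KKM23}, and for XOS valuations no ratio above $1/2$ holds \cite{GHS22}. For subadditive valuations, Li and Sun \cite{LS26} recently proved a guarantee of $\Omega(1/\log^* n)$. Feige and Grinberg have studied the regime of many agents. They obtain a ratio of $11/40$ for XOS valuations and all sufficiently large $n$ \cite{FG26a}, and asymptotic impossibility bounds for additive valuations \cite{FG26b}.

Besides \cite{BKNS22}, we use several earlier ideas. Fain et al.~\cite{FMS18} apply local search on smoothed Nash welfare to public goods. Garg et al.~\cite{GHL23} apply it to submodular valuations, and Lemma~\ref{lemma:log} below is a version of their price argument. The $1/3$ guarantee in \cite{GHS22} comes from local search on capped valuations. The normal form in Claim~\ref{claim:standard} is the proxy function of Bei et al.~\cite{BFH25}. Our hypergraph matchings come from Kahn's fractional form \cite{Kah96} of the Frankl--R\"odl--Pippenger theorem. Completing such a matching from a random reserve is a known device in combinatorics; see, e.g., \cite{DP22}.

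\section{Notation and Preliminaries}
\label{section:prelim}
An instance is a tuple $\langle [n],M,\{v_i\}_{i=1}^n\rangle$, where $[n]$ is the set of agents and $M$ is a finite set of goods. Throughout, a \emph{valuation} is a monotone submodular function $v:2^M\to\mathbb{R}_{\ge0}$ with $v(\emptyset)=0$. An allocation gives the agents pairwise disjoint sets of goods. By monotonicity, leftover goods can be assigned arbitrarily. The maximin share of agent $i$ is
\[
\MMS_i\coloneqq\max_{(T_1,\dots,T_n)}\ \min_{\ell\in[n]}v_i(T_\ell),
\]
where the maximum is over partitions of $M$ into $n$ parts. Logarithms are natural.

Write $v(S\mid A)\coloneqq v(A\cup S)-v(A)$, and identify a good $j$ with the set $\{j\}$. For any sets $A,S_1,\dots,S_r$, submodularity and telescoping give
\begin{equation}
\sum_{t=1}^r v\Big(S_t\ \Big|\ A\cup\bigcup_{t'\ne t}S_{t'}\Big)\ \le\ v\Big(\bigcup_{t=1}^r S_t\ \Big|\ A\Big)\ \le\ \sum_{t=1}^r v(S_t\mid A).
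\label{eq:submod}
\end{equation}

A valuation $v$ is in \emph{standard form} with bundles $T_1,\dots,T_s$ if these sets are disjoint, $v\le1$, $v(T_\ell)=1$ for each $\ell$, $v$ is additive on the subsets of each $T_\ell$, and every good outside the bundles has value zero. The next two claims are proved in Appendix~\ref{appendix:prelim}.

\begin{claim}
\label{claim:standard}
Let $v$ be a valuation, and let $T_1,\dots,T_s$ be disjoint sets of value at least $1$. Then there is a valuation $v'\le v$ in standard form with bundles $T_1,\dots,T_s$.
\end{claim}

\begin{claim}
\label{claim:scale}
Consider a finite list of nonnegative numbers with sum $a$. For any $\theta_0>0$ and any integer $\Gamma\ge1$, there is a $\theta\in\{\theta_0/2,\theta_0/4,\dots,\theta_0/2^\Gamma\}$ such that at most $2a/(\Gamma\theta)$ entries of the list are at least $\theta$.
\end{claim}

In addition to the minimax theorem, we use three published results.

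\begin{theorem}[Kahn \cite{Kah96}]
\label{theorem:kahn}
For every integer $k$ and every $\gamma>0$ there is a $\beta>0$ with the following property. Consider a hypergraph whose edges are nonempty, have at most $k$ vertices, and carry weights $t(e)\ge0$. Suppose that the edges containing any one vertex have total weight at most $1$, and that the edges containing any two distinct vertices have total weight at most $\beta$. Then there are at least $(1-\gamma)\sum_e t(e)$ pairwise disjoint edges.
\end{theorem}

\begin{theorem}[Bounded differences \cite{McD89}]
\label{theorem:mcd}
Let $f$ be a function of independent random variables, and suppose that changing the $j$th variable changes $f$ by at most $c_j$. For $\lambda>0$, each of the events $f\ge\E f+\lambda$ and $f\le\E f-\lambda$ has probability at most $\exp(-2\lambda^2/\sum_jc_j^2)$.
\end{theorem}

\begin{theorem}[Sunflower lemma \cite{ER60}]
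\label{theorem:sunflower}
For all $k$ and $r$, every sufficiently long list of sets of size at most $k$ (repetitions allowed) has $r$ entries whose pairwise intersections all equal one set, called the kernel.
\end{theorem}

\section{Maximin Share Guarantee for Submodular Valuations}
\label{section:main}
This section constructs the desired allocation. Fix an integer $q\ge16$, and scale the valuations so that every share equals $1$. We will give each agent a value of at least $\frac12-\frac7q$.

Call a good $j$ \emph{big} for agent $i$ if $v_i(j)\ge\frac12$. The construction begins with a maximal matching of agents to goods that are big for them. Its remaining steps depend on the number $d$ of unmatched agents. Procedure~\ref{Alg} gives an outline. Its terms, and the constant $d_0=d_0(q)$, are defined in the subsections that follow.

\floatname{algorithm}{Procedure}
\begin{algorithm}[ht]
\caption{Outline of the construction}\label{Alg}
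\begin{algorithmic}[1]
\State Take a maximal matching of agents to big goods. Let $d$ agents be unmatched.
\If{$d\ge d_0$}
\State Restrict attention to the unmatched agents and goods.
\State Draw a plan for each agent, and set aside a random reserve of goods.
\State Allocate heavy goods to almost all agents through a hypergraph matching.
\State Allocate light goods by local search.
\State Serve the agents who are still below the target from the reserve, by local search.
\Else
\State Let some matched agents, chosen to have compatible bundles, pass their goods to unmatched agents.
\State Serve the agents who now lack a big good with heavy goods and a weighted local search.
\EndIf
\end{algorithmic}
\end{algorithm}

The following theorem is proved in Section~\ref{section:proof-of-main}.

\begin{theorem}[Main Result]
\label{theorem:main}
For every $\varepsilon>0$ there is an integer $n_0$ such that every instance with $n\ge n_0$ agents and monotone submodular valuations has a $\left(\frac12-\varepsilon\right)$-MMS allocation.
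\end{theorem}

\subsection{Analysis of the Local Searches}
The first lemma bounds the total marginal value that an agent sees at a local maximum of smoothed log welfare.

\begin{lemma}
\label{lemma:log}
Let $u_1,\dots,u_k$ be valuations on a set $R$. Let $w_i,\theta_i>0$ be such that $u_i(j)\le\theta_i$ for all $j\in R$, and write $W\coloneqq\sum_iw_i$. Then there is a partition $(B_1,\dots,B_k)$ of $R$ such that, for every $i$,
\[
\sum_{j\in R}u_i(j\mid B_i)\le\frac{W}{w_i}\big(u_i(B_i)+2\theta_i\big).
\]
\end{lemma}
\begin{proof}
Take a partition at which $\sum_iw_i\log(\theta_i+u_i(B_i))$ cannot be increased by moving one good. For $j\in B_i$, let $\delta_j\coloneqq u_i(j\mid B_i\setminus j)\le\theta_i$, and let $p_j\ge0$ be the decrease in the $i$th term when $j$ is removed. If $u_i(B_i)=0$, then $p_j=0$. Otherwise,
\[
p_j\le\frac{w_i\delta_j}{\theta_i+u_i(B_i)-\delta_j}\le\frac{w_i\delta_j}{u_i(B_i)}.
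\]
By \eqref{eq:submod}, $\sum_{j\in B_i}\delta_j\le u_i(B_i)$. Hence $\sum_{j\in R}p_j\le W$.

Now fix $i$. For $j\notin B_i$, local maximality and the bound $\log(1+z)\ge z/(1+z)$ give
\[
p_j\ge w_i\log\left(1+\frac{u_i(j\mid B_i)}{\theta_i+u_i(B_i)}\right)\ge\frac{w_i\,u_i(j\mid B_i)}{u_i(B_i)+2\theta_i}.
\]
For $j\in B_i$ the right-hand side is zero. Summing over $j\in R$ proves the lemma.
\end{proof}

It follows that a few agents with many options are easy to serve.

\begin{corollary}
\label{cor:surplus}
Suppose that each of $k$ agents has at least $N>0$ disjoint subsets of $R$ that she values at $\frac12$ or more. Then some allocation of $R$ gives each of them at least $\frac12-\frac{3k}{N}$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lemma:log} with $u_i=\min\{v_i,1\}$ and $w_i=\theta_i=1$. If $u_i(B_i)<\frac12$, then \eqref{eq:submod} gives $N\left(\frac12-u_i(B_i)\right)\le\sum_ju_i(j\mid B_i)\le3k$.
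\end{proof}

Next comes the counting argument. Here each agent $i$ already holds a set $A_i$, and the benchmark is a fractional allocation $x$ of further goods.

\begin{lemma}
\label{lemma:count}
Let $\tau>0$ and $\sigma\in(0,1]$. Consider at most $n$ agents with valuations $v_i\le1$, sets $A_i$ and $R_i$, and numbers $\kappa_i\in[1,q+1]$. Suppose that $v_i(j)\le\sigma^2$ for all $j\in R_i$. Let $x_{ij}\ge0$, for $j\in R_i$, satisfy $\sum_ix_{ij}\le1$ for each good $j$. Suppose that, for all $i$ and all $B\subseteq R_i$,
\begin{equation}
\sum_{j\in R_i}x_{ij}\,v_i(j\mid A_i\cup B)-v_i(B\mid A_i)\ \ge\ \kappa_i\left(\tau+\tfrac1q-v_i(A_i\cup B)\right).
\label{eq:benchmark}
\end{equation}
Then there are disjoint sets $B_i\subseteq R_i$ such that at most $q(q+4)\sigma n$ agents have $v_i(A_i\cup B_i)<\tau$.
\end{lemma}
\begin{proof}
Define $\varphi(z)\coloneqq\log(\sigma+z-\tau)$ for $z\ge\tau$, and $\varphi(z)\coloneqq\log\sigma+(z-\tau)/\sigma$ for $z<\tau$. Its derivative $\varphi'(z)=1/(\sigma+\max\{z-\tau,0\})$ changes by a factor of at most $1+\sigma$ on any interval of length $\sigma^2$.

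A local move gives a good $j\in R_i$ to agent $i$, taking it from its owner if it has one. Let the disjoint sets $B_i\subseteq R_i$ form a local maximum of $\sum_i\varphi(v_i(A_i\cup B_i))$. Write
\[
V_i\coloneqq v_i(A_i\cup B_i),\qquad g_i\coloneqq v_i(B_i\mid A_i),\qquad\lambda_i\coloneqq\varphi'(V_i).
\]
Let $p_j\ge0$ be the decrease in the objective when $j$ is taken from its owner, with $p_j=0$ for unassigned goods. For $j\in B_i$ we have $p_j\le(1+\sigma)\lambda_i\,v_i(j\mid A_i\cup(B_i\setminus j))$. So \eqref{eq:submod} yields $\sum_jp_j\le(1+\sigma)\sum_i\lambda_ig_i$.

Local maximality gives $\lambda_i\,v_i(j\mid A_i\cup B_i)\le(1+\sigma)p_j$ for all $j\in R_i$. We add these inequalities with weights $x_{ij}$:
\[
\sum_i\lambda_i\sum_{j\in R_i}x_{ij}\,v_i(j\mid A_i\cup B_i)\le(1+\sigma)^2\sum_i\lambda_ig_i\le\sum_i\lambda_ig_i+3n.
\]
The last step uses $(1+\sigma)^2\le1+3\sigma$ and $\lambda_ig_i\le1/\sigma$. Together with \eqref{eq:benchmark}, this gives
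\[
\sum_i\lambda_i\kappa_i\left(\tau+\tfrac1q-V_i\right)\le3n.
\]
An agent with $V_i\ge\tau$ contributes at least $-\kappa_i\frac{V_i-\tau}{\sigma+V_i-\tau}\ge-(q+1)$ to this sum. An agent with $V_i<\tau$ contributes at least $\frac1{q\sigma}$. Hence there are at most $q\sigma\,(3+q+1)\,n$ agents of the second kind.
\end{proof}

\subsection{Plans with Spare Capacity}
\label{section:plans}
Fix one agent. Assume that her valuation $v$ is in standard form with $n$ bundles, and that $v(j)\le\frac12$ for all goods $j$. Given $\theta>0$, call a good \emph{heavy} if $v(j)\ge\theta$ and \emph{light} otherwise. Let $L\ge\max\{q,1/\theta\}$ be an integer, so that each bundle has at most $L$ heavy goods. Set
\[
\eta\coloneqq\frac1{8q^5},\qquad\pi\coloneqq\frac\eta8\left(\frac{\eta}{8L}\right)^{L},\qquad C\coloneqq\frac{q^3}{\pi^2}.
\]
It will be important that $\eta$ does not depend on $L$.

Let $x$ be a nonnegative vector supported on the light goods. A set $A$ of heavy goods is \emph{backed} by $x$ if there is a $\kappa\in[1,q+1]$ such that, for every $B\subseteq M$,
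\begin{equation}
\sum_jx_j\,v(j\mid A\cup B)-v(B\mid A)\ \ge\ \kappa\left(\tfrac12-\tfrac3q-v(A\cup B)\right).
\label{eq:backed}
\end{equation}
A \emph{plan} is a pair $(\mu,x)$, where $\mu$ is a distribution over sets of heavy goods and $x$ is as above, with the following properties.
\begin{itemize}
\item[(P1)] Every set in the support of $\mu$ is backed by $x$ and has size at most $qL$. Any two sets $A,A'$ in the support satisfy $|A|\le q|A'|$.
\item[(P2)] For distinct goods $j,j'$, we have $\Prob_{A\sim\mu}\{j\in A\}\le C/n$ and $\Prob_{A\sim\mu}\{j,j'\in A\}\le C/n^2$.
\item[(P3)] We have $x_j\le C/n$ for all $j$, and $\sum_jx_jv(j)\le q^2$.
\end{itemize}
The \emph{load} of the plan on good $j$ is $\Prob_{A\sim\mu}\{j\in A\}+x_j$.

\begin{lemma}
\label{lemma:plan}
There is a finitely supported distribution over plans under which the expected load on every good is at most $(1-\eta/2)/n$.
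\end{lemma}
\begin{proof}
Consider any nonnegative prices on the goods that sum to $n$. The cost of a plan is the sum, over the goods, of price times load. We construct a plan of cost at most $1-\eta/2$. The plan will come from a finite family that does not depend on the prices, so the lemma will follow from the minimax theorem.

\medskip\noindent\emph{Slots.}
By Markov's inequality, at least $\eta n/8$ bundles have price at most $1+\eta/4$. In each such bundle, list the heavy goods by nonincreasing price, and round their prices up to multiples of $\eta/(4L)$. At most $(8L/\eta)^L$ lists of rounded prices can arise. Hence some family $\T$ of at least $\pi n$ of these bundles shares one list. Pad this list with zeros to obtain $p_1\ge\dots\ge p_L$.

For $T\in\T$ and $\ell\in[L]$, let $T(\ell)$ consist of the $\ell$th heavy good of $T$, and let it be empty if there is no such good. Let $T(0)$ be the set of light goods of $T$. We call the indices $0,1,\dots,L$ \emph{slots}. Let $p_0$ be the average price of $T(0)$ over $T\in\T$, and let $a_\ell$ be the average of $v(T(\ell))$. Then
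\[
p\coloneqq\sum_{\ell=0}^Lp_\ell\le1+\frac\eta2,\qquad\sum_{\ell=0}^La_\ell=1,\qquad a_1\le\frac12.
\]

A \emph{draw} from slot $\ell$ is the set $T(\ell)$ for a uniformly random $T\in\T$. All draws are independent. Suppose that $F$ is the union of $n_\ell$ draws from each slot $\ell$. Write $m_\ell\coloneqq\E\,v(T(\ell)\mid F)$, where $T\in\T$ is uniform and independent of $F$. The expected marginal value of a draw from slot $\ell$, given all the other draws, is at least $m_\ell$. Therefore the two inequalities in \eqref{eq:submod}, and additivity on bundles, give
\begin{align}
\sum_{\ell=0}^Ln_\ell m_\ell&\le\E\,v(F)\le1,\label{eq:upper}\\
\E\,v(F)+\sum_{\ell\in S}m_\ell&\ge\sum_{\ell\in S}a_\ell\qquad\text{for every set $S$ of slots.}\label{eq:lower}
\end{align}

\medskip\noindent\emph{Recipes.}
A \emph{recipe} consists of integers $n_1,\dots,n_L\in\{0,\dots,q\}$ and $r\in[q]$, together with a number $c\in\{1-\frac1q,\,q\}$. Let $A$ be the union of $n_\ell$ draws from each slot $\ell\ge1$, and let $D$ be the union of $r$ draws from slot $0$. Put $x_j\coloneqq cr/|\T|$ for $j\in\bigcup_{T\in\T}T(0)$, and $x_j\coloneqq0$ elsewhere. Define
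\[
\bar v(A)\coloneqq\E_D\,v(A\cup D),\qquad s(A)\coloneqq\frac{c\,\bar v(A)+v(A)}{c+1}\in[0,1].
\]
For fixed sets $A$ and $B$, we have
\[
\sum_jx_j\,v(j\mid A\cup B)\ge c\,\E_D\,v(D\mid A\cup B)\ge c\,\big(\bar v(A)-v(A\cup B)\big).
\]
Thus the left-hand side of \eqref{eq:backed} is at least $(c+1)\big(s(A)-v(A\cup B)\big)$. So $A$ is backed by $x$ whenever $s(A)\ge\frac12-\frac3q$.

For every outcome of $A$, the combined price of $A$ and $x$ is at most $crp_0+\sum_{\ell\ge1}n_\ell p_\ell$. Call this the cost of the recipe. We now find a recipe with cost at most $(1-\eta)p$ and $\E\,s(A)\ge\frac12-\frac2q$. Note that $s(A)\ge\bar v(A)-\frac1q$ when $c=q$.

\medskip\noindent\emph{Case 1: $p-p_1\le p/(2q^2)$.}
We skip slot $1$ and draw repeatedly from the others. Set $n_1=0$, $n_\ell=q$ for $\ell\ge2$, and $c=r=q$. The cost is at most $q^2(p-p_1)\le p/2$. With $F=A\cup D$, inequality \eqref{eq:upper} gives $\sum_{\ell\ne1}m_\ell\le\frac1q$. By \eqref{eq:lower},
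\[
\E\,\bar v(A)=\E\,v(F)\ge1-a_1-\tfrac1q\ge\tfrac12-\tfrac1q.
\]

\medskip\noindent\emph{Case 2: $p_2\ge2\eta p$ and $p_2\ge2qp_0$.}
We skip one of the slots $1$ and $2$. Set $n_\ell=1$ for $\ell\ge3$, $r=1$, and $c=q$. Let $F$ be the union of $D$ and the draws from the slots $\ell\ge3$. By \eqref{eq:upper}, $m_0+\sum_{\ell\ge3}m_\ell\le\E\,v(F)$. Applying \eqref{eq:lower} to all the slots, we obtain
\[
2\,\E\,v(F)+m_1+m_2\ge1.
\]
Hence $\E\,v(F)+m_\ell\ge\frac12$ for some $\ell\in\{1,2\}$. Take one draw from this slot and none from the other. Then $\E\,\bar v(A)\ge\frac12$. The cost is at most $p-p_2+qp_0\le p-p_2/2\le(1-\eta)p$.

\medskip\noindent\emph{Case 3: neither of the above holds.}
We first show that $p'\coloneqq p_0+\sum_{\ell>q}p_\ell$ is at least $q\eta p=p/(8q^4)$. If $p_2\le p/(4q^3)$, then $p'\ge p-p_1-qp_2\ge p/(4q^2)$, because Case~1 fails. Otherwise $p_2\ge2\eta p$. Since Case~2 fails, we then have $p'\ge p_0>p_2/(2q)>p/(8q^4)$.

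Group the slots $1,\dots,L$ by their residues modulo $q$. As $p_1\ge\dots\ge p_L$, every group has price at least $\frac1q\sum_{\ell>q}p_\ell$. Some group $G$ has $\sum_{\ell\in G}a_\ell\le\frac1q$. Set $n_\ell=0$ for $\ell\in G$ and $n_\ell=1$ for $\ell\in[L]\setminus G$. Also set $r=1$ and $c=1-\frac1q$. The cost is at most $p-p'/q\le(1-\eta)p$. With $F=A$, inequalities \eqref{eq:submod} and \eqref{eq:upper} give
\[
1-\tfrac1q\le\E\,v(A\cup T(0))+\sum_{\ell\in[L]\setminus G}m_\ell\le\E\,\bar v(A)+\E\,v(A).
\]
Here $s(A)\ge\frac c2(\bar v(A)+v(A))$. Therefore $\E\,s(A)\ge\frac12(1-\frac1q)^2\ge\frac12-\frac1q$.

\medskip\noindent\emph{The plan.}
In every case $\E\,s(A)\ge\frac12-\frac2q$. Since $s(A)\le1$, the event $s(A)\ge\frac12-\frac3q$ has probability at least $\frac1q$. Let $\mu$ be the law of $A$ conditioned on this event.

If the recipe draws from $K$ nonempty slots $\ell\ge1$, then $K\le|A|\le qK$ in every outcome. This gives (P1). Before conditioning, a good lies in $A$ with probability at most $q/(\pi n)$. Two distinct goods must come from distinct draws, so both lie in $A$ with probability at most $q^2/(\pi n)^2$. Conditioning multiplies these bounds by at most $q$, which gives (P2). Property (P3) holds because $cr\le q^2$ and $\sum_jx_jv(j)=cra_0$.

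The plan $(\mu,x)$ costs at most $(1-\eta)(1+\eta/2)\le1-\eta/2$. It is determined by $\T$, the orderings of the heavy goods, and the recipe. So it comes from a finite family, as required.
\end{proof}

\subsection{Many Unmatched Agents}
\label{section:many}
We now turn the plans into an allocation. The next lemma will be applied to the unmatched agents.

\begin{lemma}
\label{lemma:many}
There is a $d_0=d_0(q)$ with the following property. Suppose that $n\ge d_0$, that each of $n$ agents has $n$ disjoint sets of value at least $1$, and that no agent values a single good above $\frac12$. Then some allocation gives every agent at least $\frac12-\frac7q$.
\end{lemma}
\begin{proof}
By Claim~\ref{claim:standard}, we may assume that the valuations are in standard form with $n$ bundles. With $\eta$ as in Section~\ref{section:plans}, set
\[
\xi\coloneqq\frac\eta8,\quad b\coloneqq\frac2\xi,\quad\gamma\coloneqq\frac1{45qb},\quad\sigma\coloneqq\frac{\gamma}{q(q+4)},\quad\Gamma\coloneqq\frac{4q^2}{\gamma},\quad L\coloneqq\frac{2^\Gamma}{\sigma^2},\quad k\coloneqq qL+1.
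\]
Here $b,\Gamma,L,k$ are integers. All these quantities, and also $C$, depend only on $q$. Asymptotic notation refers to $n\to\infty$, with constants that depend only on $q$.

The values $v_i(j)$, over all agents and goods, sum to $n^2$. Claim~\ref{claim:scale}, with $\theta_0=\sigma^2$, gives a $\theta\in[1/L,\sigma^2]$ for which the sets of heavy goods $H_i\coloneqq\{j:v_i(j)\ge\theta\}$ satisfy
\begin{equation}
\theta\sum_i|H_i|\le\frac{\gamma n^2}{2q^2}.
\label{eq:scale}
\end{equation}
Note also that at most $Ln^2$ goods are heavy for some agent.

\medskip\noindent\emph{Step 1: drawing the plans.}
Each agent $i$ independently draws a plan $(\mu_i,x_i)$ from the distribution in Lemma~\ref{lemma:plan}. Let $h_j\coloneqq\sum_i\Prob_{A\sim\mu_i}\{j\in A\}$, and let $O\coloneqq\{j:\sum_ix_{ij}>1\}$ be the set of overloaded goods. We claim that, with positive probability,
\begin{equation}
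h_j\le1-2\xi\ \text{ for all }j,\qquad\sum_{j\in O}x_{ij}v_i(j)\le\frac1q\ \text{ for all }i,\qquad\sum_jh_j\le\frac2n\sum_i|H_i|.
\label{eq:plans}
\end{equation}

Each $h_j$ is a sum of $n$ independent terms in $[0,C/n]$, and its mean is at most $1-4\xi$. By Theorem~\ref{theorem:mcd} and a union bound over the heavy goods, the first condition fails with probability $o(1)$.

Next, condition on the plan of agent $i$. If $j\in O$, then $\sum_{i'\ne i}x_{i'j}>1-C/n$. By the same concentration bound, this has probability $e^{-\Omega(n)}$. So (P3) gives $\E\sum_{j\in O}x_{ij}v_i(j)\le q^2e^{-\Omega(n)}$. By Markov's inequality and a union bound over the agents, the second condition fails with probability $o(1)$.

Finally, $\E\sum_jh_j\le\frac1n\sum_i|H_i|$, so the third condition fails with probability at most $\frac12$. We fix plans that satisfy \eqref{eq:plans}.

\medskip\noindent\emph{Step 2: the reserve.}
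For a set of goods $Z$, define a hypergraph whose vertices are the agents and the goods. It has an edge $\{i\}\cup A$ for each agent $i$ and each set $A$ in the support of $\mu_i$ with $A\cap Z=\emptyset$. The weight of this edge is
\[
t(i,A)\coloneqq\frac{\mu_i(A)}{(1+\gamma)(1-\xi)^{|A|}}.
\]
The following claim is proved in Appendix~\ref{appendix:reserve}, by placing each good in $Z$ independently with probability $\xi$.

\begin{claim}
\label{claim:reserve}
For large $n$, there is a set $Z$ of goods such that:
\begin{itemize}
\item[(a)] each agent has at least $n/(3b)$ disjoint subsets of $Z$ of value at least $\frac12$;
\item[(b)] $\sum_{j\in Z}x_{ij}v_i(j)\le\frac1q$ for each agent $i$;
\item[(c)] the edges at any agent have total weight in $\big[\frac{1-\gamma}{1+\gamma},1\big]$, and the edges at any good have total weight at most $1$.
\end{itemize}
\end{claim}

\noindent\emph{Step 3: heavy goods.}
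Every edge has at most $k$ vertices, and $(1-\xi)^{-|A|}\le2^k$. By (P2), the edges containing any two given vertices have total weight at most $2^kC/n$. So for large $n$, Theorem~\ref{theorem:kahn} gives at least $\frac{(1-\gamma)^2}{1+\gamma}n\ge(1-3\gamma)n$ disjoint edges $\{i\}\cup A_i$. Let $I$ be the set of agents in these edges, and let $X\coloneqq\bigcup_{i\in I}A_i$.

By (P1), $|A_i|\le q\,\E_{A\sim\mu_i}|A|$. Hence $|X|\le q\sum_jh_j$, and \eqref{eq:scale} and \eqref{eq:plans} give $\theta|X|\le\gamma n/q$. Each $x_i$ is supported on goods that are light for $i$, and so
\[
\sum_i\ \sum_{j\in X\setminus O}x_{ij}v_i(j)\le\theta|X|\le\frac{\gamma n}{q}.
\]
Thus the inner sum exceeds $\frac1q$ for at most $\gamma n$ agents. Remove these agents from $I$, leaving $X$ unchanged.

\medskip\noindent\emph{Step 4: light goods.}
For $i\in I$, let $R_i\coloneqq M\setminus(H_i\cup X\cup Z\cup O)$. The goods in $R_i$ have value less than $\theta\le\sigma^2$ for $i$. The set $A_i$ is backed by $x_i$, with some constant $\kappa_i\in[1,q+1]$. Restricting the sum in \eqref{eq:backed} to $R_i$ loses at most $\frac1q$ for each of $O$, $Z$, and $X\setminus O$. Since $\kappa_i\ge1$, condition \eqref{eq:benchmark} holds with $\tau=\frac12-\frac7q$. Moreover, $\sum_ix_{ij}\le1$ for all $j\notin O$.

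Lemma~\ref{lemma:count} now gives disjoint sets $B_i\subseteq R_i$ such that $v_i(A_i\cup B_i)\ge\frac12-\frac7q$ for all but $q(q+4)\sigma n=\gamma n$ agents of $I$. The sets $A_i\cup B_i$ are pairwise disjoint and avoid $Z$.

\medskip\noindent\emph{Step 5: the remaining agents.}
At most $5\gamma n$ agents are still below $\frac12-\frac7q$. By Claim~\ref{claim:reserve}(a) and Corollary~\ref{cor:surplus}, the reserve $Z$ can be divided so that each of them receives at least $\frac12-45\gamma b=\frac12-\frac1q$.
\end{proof}

\subsection{Few Unmatched Agents}
When few agents are unmatched, concentration is not available. We will instead be able to select the agents to be served from a large pool $Q$.

\begin{lemma}
\label{lemma:few}
For every integer $d\ge1$ there is an $N=N(q,d)$ with the following property. Let $Q$ and $J$ be disjoint sets of agents, and let $s\ge0$ be an integer, with $|Q|\ge N$ and $s+|J|\le d$. Suppose that each agent in $Q$ has $s$ disjoint sets of value at least $1$, and each agent in $J$ has $N$ disjoint sets of value at least $\frac12$. Then some allocation gives at least $\frac12-\frac1q$ to every agent in $J$ and to $s$ agents in $Q$.
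\end{lemma}
\begin{proof}
Set $\delta\coloneqq1/(3qd)$ and $\Gamma\coloneqq2d/\delta$. Put the valuation of each $i\in Q$ in standard form with bundles $T_{i,1},\dots,T_{i,s}$. By Claim~\ref{claim:scale}, there is a $\theta_i\in\{\delta/2,\dots,\delta/2^\Gamma\}$ such that $H_i\coloneqq\{j:v_i(j)\ge\theta_i\}$ satisfies $\theta_i|H_i|\le\delta$. In particular, $|H_i|\le2^\Gamma$.

\medskip\noindent\emph{Selecting the agents.}
Classify the agents of $Q$ by $\theta_i$ and by the $s$ values $v_i(T_{i,\ell}\cap H_i)$, rounded down to multiples of $\delta$. The number of classes is bounded in terms of $q$ and $d$. Apply Theorem~\ref{theorem:sunflower} to the sets $H_i$ in a largest class. Then classify the agents of the sunflower by recording, for each good of the kernel, the index of the bundle that contains it. There are at most $d^{2^\Gamma}$ such records. If $N$ is large enough, we obtain $s$ agents, renamed $1,\dots,s$, and numbers $\theta\le\delta/2$ and $h_1,\dots,h_s$, such that:
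\begin{itemize}
\item $\theta_i=\theta$ and $h_\ell\le v_i(T_{i,\ell}\cap H_i)<h_\ell+\delta$ for all $i,\ell\in[s]$;
\item any good in $H_i\cap H_{i'}$ lies in the bundle of the same index for agents $i$ and $i'$.
\end{itemize}
By the second property, the sets $A_i\coloneqq T_{i,i}\cap H_i$ are pairwise disjoint. Give $A_i$ to agent $i$. The union $X$ of these sets satisfies $|X|\le d2^\Gamma$ and $\theta|X|\le d\delta$. Let $I\coloneqq\{i\in[s]:h_i<\frac12\}$. The selected agents outside $I$ already have value at least $\frac12$.

\medskip\noindent\emph{The weighted local search.}
We apply Lemma~\ref{lemma:log} to $R\coloneqq M\setminus X$ and the agents in $I\cup J$. An agent $i\in I$ has valuation $u_i(B)\coloneqq v_i(B\setminus H_i\mid A_i)$, smoothing constant $\theta$, and weight $w_i\coloneqq\frac12-h_i$. An agent $i\in J$ has valuation $u_i\coloneqq\min\{v_i,1\}$, smoothing constant $1$, and weight $\delta$. The total weight $W$ is at most $d$. Let $(B_i)$ be the resulting partition.

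An agent $i\in J$ has at least $N-d2^\Gamma$ disjoint subsets of $R$ of value at least $\frac12$. If $u_i(B_i)<\frac12$, then \eqref{eq:submod} and Lemma~\ref{lemma:log} give
\[
\big(N-d2^\Gamma\big)\left(\tfrac12-u_i(B_i)\right)\le\frac{3d}{\delta}.
\]
For large $N$, this implies $v_i(B_i)\ge\frac12-\frac1q$.

Now let $i\in I$ and $F\coloneqq A_i\cup(B_i\setminus H_i)$. Suppose, for a contradiction, that $v_i(F)<\frac12-\frac1q$. For each $\ell\in I$, additivity on $T_{i,\ell}$ gives $v_i(T_{i,\ell}\setminus H_i)\ge1-h_\ell-\delta$. Hence
\[
\sum_{j\in T_{i,\ell}\setminus H_i}v_i(j\mid F)\ge1-h_\ell-\delta-v_i(F)\ge w_\ell+\tfrac1q-\delta.
\]
Sum over $\ell\in I$ and discard the goods of $X\setminus H_i$, which contribute at most $\theta|X|\le d\delta$. We get
\[
\sum_{j\in R}u_i(j\mid B_i)\ge\sum_{\ell\in I}w_\ell+\frac1q-2d\delta=\sum_{\ell\in I}w_\ell+d\delta\ge W.
\]
Lemma~\ref{lemma:log} then forces $u_i(B_i)\ge w_i-2\theta$. Thus $v_i(F)\ge h_i+w_i-2\theta\ge\frac12-\delta$, which contradicts the supposition.
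\end{proof}

\subsection{Proof of Theorem~\ref{theorem:main}}
\label{section:proof-of-main}
Choose an integer $q\ge\max\{16,7/\varepsilon\}$. Take $d_0$ from Lemma~\ref{lemma:many} and $N=N(q,d_0)$ from Lemma~\ref{lemma:few}. Set $n_0\coloneqq d_0+2Nd_0+N$, and consider an instance with $n\ge n_0$ agents.

If $|M|<n$, all shares are zero and there is nothing to prove. Otherwise, replace the valuation of any agent whose share is zero by $S\mapsto|S|$. Scale the valuations so that all shares equal $1$. Each agent now has $n$ disjoint bundles of value at least $1$.

Take a maximal matching of agents to big goods. Let $Y$ be the set of matched goods, so that $d\coloneqq n-|Y|$ agents are unmatched. Every agent has at least $d$ bundles disjoint from $Y$. By maximality, all the big goods of an unmatched agent lie in $Y$.

Suppose that $d\ge d_0$. The matched agents keep their goods, and Lemma~\ref{lemma:many} applies to the $d$ unmatched agents and the goods $M\setminus Y$. Every agent receives at least $\frac12-\frac7q$.

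Suppose now that $d<d_0$. Let $J$ consist of the unmatched agents with at most $n-2N$ big goods. Let $J'$ consist of the other unmatched agents, and put $s\coloneqq|J'|$.

Consider an agent in $J$, and let $g\le n-2N$ of her bundles contain a big good. Each of these bundles meets $Y$. So her other $n-g$ bundles together contain at most $n-g$ goods of $Y$. At least $(n-g)/2\ge N$ of them therefore contain at most one good of $Y$, and such a good is not big for her. Deleting it leaves value at least $\frac12$. Hence she has $N$ disjoint subsets of $M\setminus Y$ of value at least $\frac12$.

For an agent in $J'$, fewer than $2N$ goods of $Y$ fail to be big. Let $Q$ be the set of matched agents whose good is big for every agent in $J'$. Then $|Q|\ge n-d_0-2Nd_0\ge N$. Each agent in $Q$ has at least $d\ge s$ bundles inside $M\setminus Y$.

Lemma~\ref{lemma:few} gives an allocation of $M\setminus Y$ in which the agents of $J$ and $s$ agents of $Q$ each receive at least $\frac12-\frac1q$. These $s$ agents pass their matched goods to the $s$ agents of $J'$, one to each. All other matched agents keep their goods. In both cases every agent receives at least $\frac12-\varepsilon$, and the theorem follows.\qed

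\section{Conclusion and Future Work}
We have shown that, as the number of agents grows, a fraction of the maximin share approaching one half can be guaranteed under submodular valuations. Local search on smoothed log welfare enters three times. It bounds the number of agents who miss the target, it serves them from a reserve, and it balances the agents selected from a pool.

Our use of a reserve does not extend beyond one half. If $n$ additive agents share $2n$ goods of unit value, any better guarantee needs every good. It remains open whether a larger asymptotic ratio is possible, whether one half can be guaranteed for every $n$, and whether such allocations can be found in polynomial time. The corresponding question for XOS valuations is also not addressed here, because our plans rely on combining goods from different bundles.

\appendix
\section{Missing Proofs from Section~\ref{section:prelim}}
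\label{appendix:prelim}

\begin{proof}[Proof of Claim~\ref{claim:standard}]
The function $\hat v\coloneqq\min\{v,1\}$ is a valuation. Order the goods of each $T_\ell$, and let $a(j)$ be the marginal value of $j$ under $\hat v$ given its predecessors in $T_\ell$. Put $a(j)\coloneqq0$ outside the bundles, and extend $a$ additively. Then $a(T_\ell)=1$, and submodularity gives $\hat v(X)\ge a(X)$ for all $X\subseteq T_\ell$. Define
\[
v'(S)\coloneqq\min_{X\subseteq S}\big(\hat v(X)+a(S\setminus X)\big).
\]
Taking $X=S$ and $X=\emptyset$ shows that $v'\le\hat v$ and $v'\le a$. For $S\subseteq T_\ell$, we have $v'(S)=a(S)$.

If $S\subseteq S'$ and $X'$ attains the minimum for $S'$, then the choice $X'\cap S$ shows that $v'(S)\le v'(S')$. Finally, let $X$ and $X'$ attain the minimum for arbitrary sets $S$ and $S'$. Use $X\cup X'$ for $S\cup S'$, and $X\cap X'$ for $S\cap S'$. Since $\hat v$ is submodular and $a$ is additive, we obtain $v'(S\cup S')+v'(S\cap S')\le v'(S)+v'(S')$.
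\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:scale}]
For an entry $z$ of the list, the candidate thresholds that are at most $z$ sum to at most $2z$. So the quantities $\theta\cdot\#\{\text{entries at least }\theta\}$, over the $\Gamma$ candidates, sum to at most $2a$. One of them is at most $2a/\Gamma$.
\end{proof}

\section{Missing Proof from Section~\ref{section:many}}
\label{appendix:reserve}

\begin{proof}[Proof of Claim~\ref{claim:reserve}]
Place each good in $Z$ independently with probability $\xi$. We show that each required condition fails with probability $e^{-\Omega(n)}$. This suffices, because there are $n$ agents and at most $Ln^2$ goods can lie in an edge.

\medskip\noindent(a) Split the bundles of agent $i$ into $\lfloor n/b\rfloor$ blocks of $b$ bundles each, ignoring any remainder. For a bundle $T$ and a fixed set $F$, adding the goods of $T$ one at a time and using submodularity gives
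\[
\E\,v_i(Z\cap T\mid F)\ge\xi\,v_i(T\mid F)=\xi\big(1-v_i(F)\big).
\]
Apply this to the bundles of a block in turn. The part $Z'$ of $Z$ that lies in the block then satisfies $\E[1-v_i(Z')]\le(1-\xi)^b\le e^{-2}$. By Markov's inequality, $v_i(Z')<\frac12$ with probability at most $2e^{-2}<\frac13$. The blocks are independent. By Theorem~\ref{theorem:mcd}, with probability $1-e^{-\Omega(n)}$, at least $\frac12\lfloor n/b\rfloor\ge n/(3b)$ of them have $v_i(Z')\ge\frac12$.

\medskip\noindent(b) By (P3), the sum $\sum_{j\in Z}x_{ij}v_i(j)$ has mean at most $\xi q^2\le\frac1{2q}$, and $\sum_j(x_{ij}v_i(j))^2\le Cq^2/n$. Theorem~\ref{theorem:mcd} gives the bound.

\medskip\noindent(c) For an agent $i$ and a good $j$, define
\[
f_i\coloneqq\sum_{A:\,A\cap Z=\emptyset}\frac{\mu_i(A)}{(1-\xi)^{|A|}},\qquad
f'_j\coloneqq\sum_i\ \sum_{A\ni j:\,(A\setminus j)\cap Z=\emptyset}\frac{\mu_i(A)}{(1-\xi)^{|A|}}.
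\]
The total weight at $i$ is $f_i/(1+\gamma)$, and the total weight at $j$ is at most $f'_j$. We have $\E f_i=1$. By \eqref{eq:plans}, we also have $\E f'_j=h_j/(1-\xi)\le1-\xi$.

Changing whether a good $j'$ lies in $Z$ changes $f_i$ by at most $2^k\,\Prob_{A\sim\mu_i}\{j'\in A\}$. For $j'\ne j$, it changes $f'_j$ by at most $2^k\sum_i\Prob_{A\sim\mu_i}\{j,j'\in A\}$, and for $j'=j$ it leaves $f'_j$ unchanged. For either function, each difference is at most $2^kC/n$ by (P2). The differences sum to at most $2^kk$, since $|A|\le k$ and $h_j\le1$. So their squares sum to at most $4^kkC/n$. By Theorem~\ref{theorem:mcd}, each of the conditions $|f_i-1|\le\gamma$ and $f'_j\le1$ fails with probability $e^{-\Omega(n)}$.
\end{proof}

\end{document}
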